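# Sharp periodicity for extensions of Weyl modules and Specht modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maliakas and Stergiopoulou showed that, under side conditions, the groups $\operatorname{Ext}^i(\Delta(\lambda),\Delta(\mu))$ and $\operatorname{Ext}^i(\Delta(\lambda),L(\mu))$ for $GL_n$ are unchanged when a power $q>|\lambda|-\lambda_1$ of the characteristic is added to $\lambda_1$ and $\mu_1$. We prove that $q>\min(\mu_1-\lambda_1,\ \lambda_2+\dots+\lambda_{i+2})$ suffices and that this inequality cannot be relaxed. We remove the side condition for simple modules and treat all rows. For symmetric groups we obtain periodicity for $q>\lambda_2+\dots+\lambda_{i+2}$, in every degree and characteristic, in an explicit stable range.

## 1. Introduction

Let $K$ be an infinite field of characteristic $p>0$, let $G=GL_n$, and let $q=p^d$. Write $\Delta(\lambda)$ and $L(\lambda)$ for the Weyl and simple modules, and $S^\lambda$ for the Specht module of the symmetric group $\Sigma_r$. Partitions are padded with zeros. Ext groups of polynomial modules are the same over $G$ and over the Schur algebra [Do].

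### Known results

Let $\lambda,\mu$ be partitions of $r$ with at most $n$ parts, and let $\lambda^+,\mu^+$ be obtained by adding $q$ to their first parts. Consider the statements

$$\operatorname{Ext}^i_G(\Delta(\lambda),L(\mu))\cong \operatorname{Ext}^i_G(\Delta(\lambda^+),L(\mu^+)),\tag{L}$$

$$\operatorname{Ext}^i_G(\Delta(\lambda),\Delta(\mu))\cong \operatorname{Ext}^i_G(\Delta(\lambda^+),\Delta(\mu^+)).\tag{W}$$

For $q>r-\lambda_1$, Maliakas and Stergiopoulou [MS, Theorem 1.1] prove (L) when $\lambda_1\ge r/2$ and (W) when $\mu_2\le\lambda_1$. They give smaller periods for (W) in two special cases [MS, §6]: for $i=0$, where $q>\min(\mu_1-\lambda_1,\lambda_2)$ suffices, and for hooks $\lambda$.

Evangelou, Maliakas and Stergiopoulou [EMS, Theorem 4.4] change several rows at once. Their theorem concerns Hom spaces only and imposes additional inequalities $\mu_{j-1}\le\mu_j+\mu_{j+1}$.

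Periodicity of truncated module categories is studied by Henke–Koenig [HK] and Harman [Ha], and for modular category $\mathcal O$ by Fiebig [Fi] and Zhu [Zh]. There $q$ must be large relative to the whole set of weights retained.

For symmetric groups, the isomorphism $H^i(\Sigma_r,S^\lambda)\cong H^i(\Sigma_{r+q},S^{\lambda^+})$ is known for $q>r-\lambda_1$ in two ranges. Nagpal and Snowden [NS, Theorem 5.1] prove it when $\lambda_1$ is large relative to $i$ and $\lambda_1-\lambda_2\ge r-\lambda_1$. In [MS, Corollary 5.3] it is proved for $p>2$ and $i\le 2p-4$. Explicit descriptions are known for $i=0$ [Ja] and for $i=1$, $p>2$ [DG].

### New results

Fix $1\le j<n$ and let $\omega_j=(1^j)$. From now on put

$$\lambda^+=\lambda+q\omega_j,\qquad \mu^+=\mu+q\omega_j,$$

$$c_j=\sum_{k\le j}(\mu_k-\lambda_k),\qquad b_{j,i}=\lambda_{j+1}+\dots+\lambda_{j+i+1}.$$

**Theorem A.** *Suppose $q>\min(c_j,b_{j,i})$. Then* (L) *holds. If also $c_j\le\mu_j-\mu_{j+1}$, then* (W) *holds.*

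For $j=1$ the hypothesis is

$$q>\min(\mu_1-\lambda_1,\ \lambda_2+\dots+\lambda_{i+2}),\tag{1.1}$$

and the extra condition for (W) is $\mu_2\le\lambda_1$. Both terms of the minimum are at most $r-\lambda_1$. So Theorem A contains [MS, Theorems 1.1 and 6.1], and improves the former in three ways.

* The hypothesis $\lambda_1\ge r/2$ is removed.
* For all degrees simultaneously, $r-\lambda_1$ is replaced by $\mu_1-\lambda_1$.
* In degree $i$ there is a period depending only on $i+1$ rows of $\lambda$. For example, for $\lambda=(a,2^m)$ the condition $q>2i+2$ suffices for every $m$, where [MS] requires $q>2m$.

**Corollary 1.1.** *Let $\gamma$ be a partition with at most $n$ parts. Suppose that for each $j<n$ the difference $\gamma_j-\gamma_{j+1}$ is divisible by a power of $p$ exceeding $\min(c_j,b_{j,i})$. Then* (L) *holds with $\lambda+\gamma,\mu+\gamma$ in place of $\lambda^+,\mu^+$. So does* (W), *provided $c_j\le\mu_j-\mu_{j+1}$ for each $j<n$ with $\gamma_j\ne\gamma_{j+1}$.*

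The next theorem shows that (1.1) is sharp as a uniform bound. Individual pairs may of course have smaller periods.

**Theorem B.** *Let $d\ge1$, $0\le i<q<n$ and $j=1$. Let $\lambda=(a,q-i,1^i)$ and $\mu=(a+q)$ with $a\ge q$, so that both terms of the minimum in* (1.1) *equal $q$.*

1. *For infinitely many $a$, the two sides of* (W) *are $0$ and $K$ respectively.*
2. *If $a\equiv-i-1\pmod{pq}$, the two sides of* (L), *taken in degree $i+1$, are $K$ and $0$.*
3. *If $i\ge\max(1,q-p)$ and $a\equiv-1\pmod{pq}$, the two sides of* (L) *in degree $i$ are $0$ and $K$.*

By (1), for every $q>1$ and every $i<q$, one can neither allow equality in (1.1) nor omit the summand $\lambda_{i+2}$. The case $i=q-1$ also shows that the bound $q>i$ stated for hooks in [MS, Theorem 6.3] must be replaced by $q>i+1$.

The condition $\mu_2\le\lambda_1$ cannot be weakened to $\mu_2\le\lambda_1+1$. Indeed, (W) fails for $p=q=3$, $i=0$, $\lambda=(1^4)$ and $\mu=(2,2)$ [MS, Example 6.2].

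Our last theorem holds for every prime, including $p=2$, and is not limited to the degrees in which the Schur functor preserves Ext. Polynomial FI-modules are recalled in §5.3.

**Theorem C.** *Let $j=1$ and $q>\lambda_2+\dots+\lambda_{i+2}$.*

1. *If $i<(2p-3)(\lfloor\lambda_1/p\rfloor+1)$, then $H^i(\Sigma_r,S^\lambda)\cong H^i(\Sigma_{r+q},S^{\lambda^+})$.*
2. *If $\lambda_1\ge2(r-\mu_1)+\max(\mu_2+1,\,2i+2)$, then*
$$\operatorname{Ext}^i_{\Sigma_r}(S^\mu,S^\lambda)\cong\operatorname{Ext}^i_{\Sigma_{r+q}}(S^{\mu^+},S^{\lambda^+}).$$
3. *Let $M$ be an FI-module with finite-dimensional values, polynomial of degree $e$ starting at $m\ge0$. If $\lambda_1\ge\max(m,2i+2e+2)$, then*
$$\operatorname{Ext}^i_{\Sigma_r}(M_r,S^\lambda)\cong\operatorname{Ext}^i_{\Sigma_{r+q}}(M_{r+q},S^{\lambda^+}).$$

The range in (1) contains both $i\le2p-4$ and $i\le\lambda_1/2$, with no condition on $\lambda_1-\lambda_2$.

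**Sources of the methods.** We work with Borel subgroup cohomology, as in [DG]. Tensoring with a Frobenius twist to obtain periodicity appears in [Fi]. Our use of weights with a coordinate at least $q$ is related to Touzé's $p^d$-bounded resolutions [To]. Lemma 4.3 follows Kulkarni's homological view of Jantzen's sum formula [Ku]. Lemma 5.1 adapts the classical Borel localization argument for elementary abelian groups.

## 2. Weights in Borel cohomology

Let $T$, $B=TU$ and $B^-$ be the diagonal, upper triangular and lower triangular subgroups of $G$. The positive roots $\epsilon_k-\epsilon_l$ ($k<l$) are the roots of $U$. Let $V$ be the natural module, with basis $v_1,\dots,v_n$, and write $M^{[d]}$ for the $d$-th Frobenius twist. Weights of polynomial modules lie in $\mathbb N^n$.

For $\nu\in\mathbb Z^n$, let $K_\nu$ be the one-dimensional $B$-module of weight $\nu$, and put

$$H^s_\nu(M)=\operatorname{Ext}^s_B(K_\nu,M).$$

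We use the same notation for hyper-Ext when $M$ is a bounded-below complex. Clearly

$$H^s_{\nu+\gamma}(M\otimes K_\gamma)=H^s_\nu(M).\tag{2.1}$$

For a $G$-module $M$ there is a spectral sequence [Jan, I.4.5, I.4.8]

$$H^s(G,M\otimes R^t\operatorname{ind}_B^GK_{-\nu})\Rightarrow H^{s+t}_\nu(M).\tag{2.2}$$

For dominant $\lambda$ we have $\operatorname{ind}_B^GK_{-\lambda}=\Delta(\lambda)^*$, so Kempf's vanishing theorem gives

$$\operatorname{Ext}^s_G(\Delta(\lambda),M)\cong H^s_\lambda(M).\tag{2.3}$$

A finite-dimensional $B$-module $M$ has a filtration with one-dimensional factors. Hence $H^s_\nu(M)=0$ whenever $H^s_\nu(K_\alpha)=0$ for all weights $\alpha$ of $M$. We use this without further comment.

**Lemma 2.1.** *Suppose $H^s_\nu(K_\alpha)\ne0$.*

(a) *The weight $\alpha-\nu$ is a nonnegative integer combination of at most $s$ positive roots.*

(b) *If $\nu$ is a partition and $\alpha\in\mathbb N^n$, then $\alpha_k\le\nu_k+\nu_{k+1}+\dots+\nu_{k+s}$ for every $k$.*

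*Proof.* (a) We have $H^s_\nu(K_\alpha)=(H^s(U,K)\otimes K_{\alpha-\nu})^T$. The group $U$ has a $T$-stable central series whose factors are the root groups $U_\beta$. By the Lyndon–Hochschild–Serre spectral sequences of these central extensions, $H^s(U,K)$ is a $T$-subquotient of

$$\bigoplus_{\sum s_\beta=s}\ \bigotimes_{\beta>0}H^{s_\beta}(U_\beta,K).$$

The Hochschild complex shows that the weights of $H^*(U_\beta,K)$ lie in $-\mathbb N\beta$, and $H^0(U_\beta,K)$ has weight $0$. At most $s$ of the $s_\beta$ are nonzero.

(b) Choose a set of at most $s$ roots as in (a). Form a graph on $\{k,\dots,n\}$ with an edge $\{x,y\}$ for each chosen root $\epsilon_x-\epsilon_y$ with $x\ge k$. Let $C$ be the connected component of $k$. Then $|C|\le s+1$.

If $\epsilon_x-\epsilon_y$ is a chosen root and $x\in C$, then $y\in C$. So every chosen root has nonpositive coordinate sum over $C$. Therefore

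$$\alpha_k\le\sum_{x\in C}\alpha_x\le\sum_{x\in C}\nu_x\le\nu_k+\dots+\nu_{k+s}.\qquad\square$$

Put $\sigma(\alpha)=\alpha_1+\dots+\alpha_j$. For a finite-dimensional $B$-module $M$, let $M_{\ge t}$ be the sum of the weight spaces with $\sigma(\alpha)\ge t$. It is a $B$-submodule. Since $\sigma$ is nonnegative on positive roots, Lemma 2.1(a) gives

$$H^*_\nu(M_{\ge\sigma(\nu)})\cong H^*_\nu(M).\tag{2.4}$$

## 3. Proof of Theorem A

Write $\omega=\omega_j$, and let $G_j=GL_j\times GL_{n-j}$ be the corresponding Levi subgroup. The pairs $(\lambda,\mu)$ and $(\lambda^+,\mu^+)$ have the same numbers $c_j$ and $b_{j,i}$, so the following lemma applies to both.

**Lemma 3.1.** *Assume $q>\min(c_j,b_{j,i})$. Let $M'\to M$ be an injection of finite-dimensional $B$-modules. Suppose every weight $\alpha$ of its cokernel satisfies*

$$\alpha\in\mathbb N^n,\qquad \sigma(\alpha)\le\sigma(\mu)-q,\qquad \alpha_k\ge q\ \text{ for some }k>j.$$

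*Then $H^s_\lambda(M')\cong H^s_\lambda(M)$ for $s\le i$.*

*Proof.* By the long exact sequence, it suffices to show that $H^s_\lambda(K_\alpha)=0$ for such $\alpha$ and all $s\le i$. If $q>c_j$, then $\sigma(\alpha)<\sigma(\lambda)$, and Lemma 2.1(a) applies. If $q>b_{j,i}$, then $\alpha_k>b_{j,i}\ge\lambda_k+\dots+\lambda_{k+s}$, and Lemma 2.1(b) applies. $\square$

### 3.1. Simple modules

For a partition $\nu$, put $L(\nu)^{\rm top}=L(\nu)_{\ge\sigma(\nu)}$. By Smith's theorem [Jan, II.2.11], this is the simple $G_j$-module of highest weight $\nu$, and the unipotent radical of the parabolic $G_jB$ acts trivially on it. Since $\omega$ is a character of $G_j$, there is an isomorphism of $B$-modules

$$L(\nu+\omega)^{\rm top}\cong L(\nu)^{\rm top}\otimes K_\omega.\tag{3.1}$$

Write $\mu=\mu^0+q\mu^1$, where $\mu^0,\mu^1$ are partitions and $\mu^0_k-\mu^0_{k+1}<q$ for all $k$. Steinberg's tensor product theorem gives

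$$L(\mu)=L(\mu^0)\otimes L(\mu^1)^{[d]},\qquad L(\mu^+)=L(\mu^0)\otimes L(\mu^1+\omega)^{[d]}.$$

Consider their $B$-submodules

$$N=L(\mu^0)\otimes(L(\mu^1)^{\rm top})^{[d]},\qquad N^+=L(\mu^0)\otimes(L(\mu^1+\omega)^{\rm top})^{[d]}.$$

By (3.1), $N^+\cong N\otimes K_{q\omega}$.

A weight of $L(\mu)/N$ has the form $\alpha=\xi+q\eta$, where $\xi$ is a weight of $L(\mu^0)$ and $\eta$ is a weight of $L(\mu^1)$ with $\sigma(\eta)<\sigma(\mu^1)$. Thus $\sigma(\alpha)\le\sigma(\mu)-q$. Also $\sigma(\eta)<|\mu^1|=|\eta|$, so $\eta_k\ge1$ for some $k>j$, and then $\alpha_k\ge q$.

Lemma 3.1 therefore applies to $N\subset L(\mu)$, and in the same way to $N^+\subset L(\mu^+)$. With (2.1) we obtain

$$H^i_\lambda(L(\mu))\cong H^i_\lambda(N)\cong H^i_{\lambda^+}(N^+)\cong H^i_{\lambda^+}(L(\mu^+)).$$

By (2.3), this is (L).

### 3.2. Weyl modules

Let $W=(\Lambda^jV)^{[d]}$. Write $W=K_{q\omega}\oplus W'$, where $W'$ is the sum of the weight spaces other than the highest. Both summands are $G_j$-stable, the first is $B$-stable, and the second is $B^-$-stable. Put $Y=\Delta(\mu)\otimes W$. The next lemma holds for every power $q$ of $p$.

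**Lemma 3.2.** *Let $t$ be an integer with $\sigma(\mu)-t\le\mu_j-\mu_{j+1}$, and put $t'=t+qj$. There are injective $B$-maps*

$$\Delta(\mu)_{\ge t}\otimes K_{q\omega}\ \xrightarrow{\ \iota\ }\ Y_{\ge t'}\ \xleftarrow{\ \phi\ }\ \Delta(\mu^+)_{\ge t'}$$

*whose cokernels are both isomorphic, as $G_j$-modules, to $(\Delta(\mu)\otimes W')_{\ge t'}$.*

*Proof.* The map $\iota$ is the inclusion. The tensor product of the two highest weight vectors is a $B$-eigenvector of weight $\mu^+$ in $Y$. It defines a $G$-map $\phi:\Delta(\mu^+)\to Y$.

Let $\pi:Y\to\Delta(\mu)\otimes K_{q\omega}$ be the projection with kernel $\Delta(\mu)\otimes W'$. It is equivariant for $B^-$ and $G_j$, and $\pi\iota$ is the identity. The map $\pi\phi$ is surjective, because $\Delta(\mu)$ is generated over $B^-$ by its highest weight vector. It remains to prove

$$\dim\Delta(\mu^+)_{\alpha+q\omega}=\dim\Delta(\mu)_\alpha\qquad\text{whenever }\sigma(\alpha)\ge t.\tag{3.2}$$

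Indeed, the images of $\iota$ and $\phi$ in $Y_{\ge t'}$ are then both $G_j$-complements to $(\ker\pi)_{\ge t'}$, and $\phi$ is injective on $\Delta(\mu^+)_{\ge t'}$.

Let $\rho=(n-1,\dots,0)$, and let $\mathcal P$ be Kostant's partition function. Then

$$\dim\Delta(\mu)_\alpha=\sum_{w\in\Sigma_n}\operatorname{sgn}(w)\,\mathcal P\big(w(\mu+\rho)-\rho-\alpha\big).$$

If $w\notin\Sigma_j\times\Sigma_{n-j}$, then $\sigma(w(\mu+\rho))\le\sigma(\mu+\rho)-(\mu_j-\mu_{j+1}+1)$. So $\sigma$ is negative on the argument of $\mathcal P$, and the term vanishes. The same holds for $(\mu^+,\alpha+q\omega)$. The remaining permutations fix $\omega$, so their terms agree in the two sums. This proves (3.2). $\square$

To prove (W), take $t=\sigma(\lambda)$, so that $t'=\sigma(\lambda^+)$. A weight of either cokernel has the form $\xi+q\eta$, where $\xi$ is a weight of $\Delta(\mu)$ and $\eta\ne\omega$ is a permutation of $\omega$. Such a weight satisfies the conditions of Lemma 3.1 for $(\lambda^+,\mu^+)$. Using (2.1) and (2.4), we get

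$$H^i_\lambda(\Delta(\mu))\cong H^i_{\lambda^+}(Y)\cong H^i_{\lambda^+}(\Delta(\mu^+)).$$

By (2.3), Theorem A is proved. $\square$

*Proof of Corollary 1.1.* Write $\gamma=\sum_{j\le n}(\gamma_j-\gamma_{j+1})\omega_j$. Add these summands in the order $j=1,2,\dots$, applying Theorem A repeatedly. Adding a multiple of $\omega_j$ changes no $c_k$, changes no $b_{k,i}$ with $k\ge j$, and decreases no difference $\mu_k-\mu_{k+1}$. So the hypotheses persist. Adding $\omega_n$ is tensoring with the determinant. $\square$

## 4. Proof of Theorem B

Here $j=1$ and $0\le i<q<n$. For every $a\in\mathbb Z$ put

$$\lambda(a)=(a,q-i,1^i,0,\dots,0),\qquad \bar V=V/Kv_1,\qquad Z_a=K_{a\epsilon_1}\otimes\bar V^{[d]}.$$

The weight $\lambda(a)$ need not be dominant. We write $D^k$ for divided powers.

**Lemma 4.1.** *$H^s_{\lambda(a)}(Z_a)$ is $K$ for $s=i$ and is zero otherwise.*

*Proof.* Let $B'$ be the upper triangular subgroup of $G'=GL(\bar V)$. The kernel $\mathbb G_a^{n-1}\rtimes\mathbb G_m$ of $B\to B'$ acts trivially on $K_{-\lambda(a)}\otimes Z_a$. This kernel has no higher cohomology with trivial coefficients, because the $\mathbb G_m$-invariant Hochschild cochains of $\mathbb G_a^{n-1}$ are the constants. By (2.3) for $G'$,

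$$H^s_{\lambda(a)}(Z_a)\cong\operatorname{Ext}^s_{G'}(\Delta(q-i,1^i),\bar V^{[d]}).$$

For $1\le k<q$ there are the standard exact sequences

$$0\to\Delta(q-k+1,1^{k-1})\to D^{q-k}\bar V\otimes\Lambda^k\bar V\to\Delta(q-k,1^k)\to0.$$

By Pirashvili's vanishing lemma, a tensor product of two homogeneous strict polynomial functors of positive degree has no Ext, in any degree, with a Frobenius twist of the identity functor [FS, Theorem 2.13]. Since $\dim\bar V\ge q$, functor Ext agrees with $G'$-Ext here [FS, Corollary 3.13]. Thus the middle terms have no Ext into $\bar V^{[d]}$.

Dimension shifting leaves $\operatorname{Ext}^{s-i}_{G'}(D^q\bar V,\bar V^{[d]})$. The module $D^q\bar V$ is projective over the Schur algebra and has head $\bar V^{[d]}$, which gives the result. $\square$

**Lemma 4.2.** *Let $M$ be a $G$-module. Then $H^*_{\lambda(q-i-1)}(M)=0$. If $i\ge\max(1,q-p)$, then also $H^*_{\lambda(-1)}(M)=0$.*

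*Proof.* Put $\mathcal H^t(\nu)=R^t\operatorname{ind}_B^GK_{-\nu}$. We use two facts from [Jan, II.5.4].

* If $\nu_k-\nu_{k+1}=-1$, then $\mathcal H^*(\nu)=0$.
* If $0\le\nu_k-\nu_{k+1}<p$, then $\mathcal H^t(\nu)\cong\mathcal H^{t+1}(\nu')$, where $\nu'$ is obtained by replacing $(\nu_k,\nu_{k+1})$ by $(\nu_{k+1}-1,\nu_k+1)$.

The first fact applies to $\lambda(q-i-1)$ with $k=1$. The second, with $k=2$, turns $\lambda(-1)=(-1,q-i,1,\dots)$ into $(-1,0,q-i+1,\dots)$, to which the first applies. Now use (2.2). $\square$

**Lemma 4.3.** *If $a\ge q$ and $pq$ divides $a+i+1$, then $\operatorname{Ext}^*_G(\Delta(\lambda(a)),\Delta(a+q))\ne0$.*

*Proof.* Put $\lambda=\lambda(a)$, $r=a+q$ and $R=\mathbb Z_{(p)}$. Let $\operatorname{ord}$ be the $p$-adic valuation. Over the Schur algebra of $R$, the Weyl module $\Delta_R(\lambda)$ has a finite projective resolution $P_\bullet$ by finite sums of modules $D(\alpha)=\bigotimes_kD^{\alpha_k}R^n$ with $\alpha\in\mathbb N^n$ [SY]. Moreover $\operatorname{Hom}(D(\alpha),M)=M_\alpha$.

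The natural map $D^rR^n\to\operatorname{Sym}^rR^n$ is multiplication by $r!/\prod_k\alpha_k!$ on the $\alpha$-weight space. Let $C$ be its cokernel.

Suppose the lemma fails. Then $\operatorname{Hom}(P_\bullet,D^rR^n)\otimes K$ is acyclic. So is $\operatorname{Hom}(P_\bullet,\operatorname{Sym}^rR^n)\otimes K$, since $\operatorname{Sym}^rV$ is the costandard module of weight $(r)\ne\lambda$. By Nakayama's lemma both complexes are acyclic over $R$. Hence $\operatorname{Hom}(P_\bullet,C)$ is acyclic.

Use the inner product for which the Schur polynomials are orthonormal. The coefficient of $x^\alpha$ in a symmetric polynomial $f$ is $\langle\operatorname{ch}D(\alpha),f\rangle$. So the alternating sum of the lengths of the terms of $\operatorname{Hom}(P_\bullet,C)$ is $\langle s_\lambda,f\rangle$, where

$$f=\sum_\alpha\operatorname{length}(C_\alpha)\,x^\alpha=\operatorname{ord}(r!)\,h_r-\sum_{m=1}^r\operatorname{ord}(m)\,(x_1^m+\dots+x_n^m)\,h_{r-m}.$$

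Here $h_k$ is the complete symmetric polynomial. Exactly two rim hooks of $\lambda$ leave a partition with at most one row. One has size $q$ and leg length $i$. The other has size $a+i+1$ and leg length $i+1$. The Murnaghan–Nakayama rule gives

$$\langle s_\lambda,f\rangle=(-1)^i\big(\operatorname{ord}(a+i+1)-d\big)\ne0.$$

This contradicts acyclicity. $\square$

*Proof of Theorem B(1).* For $a\ge0$ put $\mathcal E^s(a)=H^s_{\lambda(a)}(\Delta(a+q))$. We apply Lemma 3.2 twice, with $\mu=(a+q)$ and $t=a$.

First use the power $pq$ in that lemma. Both cokernels are zero, so $\mathcal E^*(a)\cong\mathcal E^*(a+pq)$. By Lemma 4.2, $\mathcal E^*(a)=0$ whenever $a\equiv q-i-1\pmod{pq}$.

Now use the power $q$. Both cokernels are concentrated in first coordinate $a+q$, so the unipotent radical of $G_1B$ acts trivially on them. Hence both are isomorphic to $Z_{a+q}$ as $B$-modules.

Suppose $\mathcal E^*(a)=0$. The long exact sequence for $\iota$ and Lemma 4.1 show that $H^*_{\lambda(a+q)}(Y)$ is $K$, concentrated in degree $i$. The long exact sequence for $\phi$ becomes

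$$0\to\mathcal E^i(a+q)\to K\to K\to\mathcal E^{i+1}(a+q)\to0,$$

with all other $\mathcal E^s(a+q)$ zero. Thus either $\mathcal E^*(a+q)=0$ or $\mathcal E^i(a+q)\cong K$.

Start from any $a_0\ge q$ with $a_0\equiv q-i-1\pmod{pq}$. Then $\mathcal E^*(a_0)=0$, while $\mathcal E^*(a_0+(p-1)q)\ne0$ by Lemma 4.3. So some $a\in\{a_0,a_0+q,\dots,a_0+(p-2)q\}$ has $\mathcal E^*(a)=0$ and $\mathcal E^i(a+q)\cong K$. $\square$

*Proof of Theorem B(2) and (3).* Write $a+q=r_0+pqm$, where $r_0=q-i-1$ in case (2) and $r_0=q-1$ in case (3). Then

$$L(\mu)=L(r_0)\otimes L(m)^{[d+1]},\qquad L(\mu^+)=L(r_0)\otimes V^{[d]}\otimes L(m)^{[d+1]}.$$

Since $pq>\mu_1-\lambda_1$, (2.4) lets us replace the last factor by its highest weight line. By (2.1), the two sides of (L) in degree $s$ are

$$A^s=H^s_{\lambda(r_0-q)}(L(r_0))=H^s_{\lambda(r_0)}(L(r_0)\otimes K_{q\epsilon_1}),\qquad A_+^s=H^s_{\lambda(r_0)}(L(r_0)\otimes V^{[d]}).$$

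We have $(L(r_0)\otimes\bar V^{[d]})_{\ge r_0}=Z_{r_0}$, so there is a long exact sequence

$$\cdots\to A^s\to A^s_+\to H^s_{\lambda(r_0)}(Z_{r_0})\to A^{s+1}\to\cdots.$$

In case (2), Lemma 4.2 gives $A_+^*=0$, and so $A^{i+1}\cong K$ by Lemma 4.1. In case (3), it gives $A^*=0$, and so $A^i_+\cong K$. $\square$

## 5. Symmetric groups

Again $j=1$, so $M_{\ge t}$ is defined by the first coordinate of the weight. For a finite group $\Gamma$ and a $B\times\Gamma$-module $X$, let $C(\Gamma,X)$ be the standard cochain complex computing $H^*(\Gamma,X)$. It is a complex of $B$-modules. The construction is exact in $X$, so it induces a functor $D^+(B\times\Gamma)\to D^+(B)$ on derived categories of rational modules.

### 5.1. A splitting lemma

Embed $E=(\mathbb Z/p)^d$ in $\Sigma_q$ by its regular action. Identify basis tensors with words in $1,\dots,n$. Consider the $B\times E$-modules

$$\ell=Kv_1^{\otimes q}\ \subset\ F=(V^{\otimes q})_{\ge1}.$$

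As a $B$-module, $\ell=K_{q\epsilon_1}$.

**Lemma 5.1.** *There is a morphism $\psi:C(E,F)\to\ell$ in $D^+(B)$ whose map on $H^0$ restricts to the identity of $\ell\subset F^E$.*

*Proof.* Let $\zeta\in H^*(E,K)$ be the product of the Bocksteins of all nonzero elements of $H^1(E,\mathbb F_p)$. The Bocksteins of a basis generate a polynomial algebra, also for $p=2$, so $\zeta$ is not nilpotent. Every proper subgroup $E'<E$ lies in the kernel of a nonzero homomorphism $E\to\mathbb F_p$. Hence $\zeta$ restricts to zero on $E'$.

The words forming a basis of $F/\ell$ are nonconstant, so none is fixed by the transitive group $E$. Filtering by weights gives a finite $B\times E$-filtration of $F/\ell$ with factors $K_\alpha\otimes K[E/E']$, where $E'$ is proper. The class $\zeta$ annihilates

$$\operatorname{Ext}^*_{B\times E}(K_\alpha\otimes K[E/E'],\ell)=\operatorname{Ext}_B^*(K_\alpha,\ell)\otimes H^*(E',K).$$

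Therefore some power $\zeta^N$, of degree $m$ say, annihilates $\operatorname{Ext}^*_{B\times E}(F/\ell,\ell)$.

It follows that the connecting homomorphism for $\ell\subset F$ kills $\zeta^N\cdot\mathrm{id}_\ell\in\operatorname{Ext}^m_{B\times E}(\ell,\ell)$. So this class extends to a morphism $F\to\ell[m]$ in $D^+(B\times E)$. Applying $C(E,-)$ gives

$$C(E,F)\to\ell\otimes C(E,K)[m].$$

On $H^0$ it sends $x\in\ell$ to $x\otimes\zeta^N$. Compose it with a chain map of $K$-vector spaces $C(E,K)[m]\to K$ that takes the nonzero class $\zeta^N$ to $1$. $\square$

For reasons of degree and weight, $H^*(\psi)$ vanishes in positive degrees and on all weights other than $q\epsilon_1$. Thus $H^*(\psi)$ equals restriction to the trivial subgroup followed by the weight projection $F\to\ell$.

### 5.2. A comparison theorem

**Proposition 5.2.** *Let $\lambda$ be a partition of $r$, and let $q>\lambda_2+\dots+\lambda_{i+2}$. Let $M$ and $M^+$ be finite-dimensional modules for $\Sigma_r$ and $\Sigma_{r+q}$. Let $f:M\to M^+$ be a $\Sigma_r\times\Sigma_q$-map, with $\Sigma_q$ acting trivially on $M$. Suppose*

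$$f_*:H_t(\Sigma_k,M)\to H_t(\Sigma_{k+q},M^+)\tag{5.1}$$

*is bijective for all $t\le i$ and $\lambda_1\le k\le r$. Here $\Sigma_k\le\Sigma_r$ and $\Sigma_{k+q}\le\Sigma_{r+q}$ are the subgroups fixing $1,\dots,r-k$. Then*

$$\operatorname{Ext}^i_{\Sigma_r}(M,S^\lambda)\cong\operatorname{Ext}^i_{\Sigma_{r+q}}(M^+,S^{\lambda^+}).$$

*Proof.* Put $a=\lambda_1$ and define

$$Q=\frac{(V^{\otimes r})_{\ge a}}{(V^{\otimes r})_{\ge a+q}},\qquad Q^+=\frac{(V^{\otimes(r+q)})_{\ge a+q}}{(V^{\otimes(r+q)})_{\ge a+2q}},$$

$$\mathcal X=C(\Sigma_r,M^*\otimes Q),\qquad \mathcal X^+=C(\Sigma_{r+q},(M^+)^*\otimes Q^+).$$

*Step 1: the two Ext groups are $H^i_\lambda(\mathcal X)$ and $H^i_{\lambda^+}(\mathcal X^+)$.*

The module $V^{\otimes r}$ has a good filtration, so $H^s_\lambda(V^{\otimes r})=0$ for $s>0$ by (2.3). The space $H^0_\lambda(V^{\otimes r})$ consists of the vectors in the permutation module $(V^{\otimes r})_\lambda$ killed by all positive divided powers of the simple raising operators. By James's kernel intersection theorem [Ja, 17.18], this is $S^\lambda$ in every characteristic. Hence

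$$\operatorname{Ext}^i_{\Sigma_r}(M,S^\lambda)\cong H^i_\lambda\big(C(\Sigma_r,M^*\otimes V^{\otimes r})\big).$$

By (2.4) we may replace $V^{\otimes r}$ by $(V^{\otimes r})_{\ge a}$.

Every weight $\alpha$ of $(V^{\otimes r})_{\ge a+q}$ has $\alpha_1>\lambda_1+\dots+\lambda_{i+2}$. By Lemma 2.1(b), $H^s_\lambda(K_\alpha)=0$ for $s\le i+1$. The complex $C(\Sigma_r,M^*\otimes(V^{\otimes r})_{\ge a+q})$ lies in nonnegative degrees, so its $H^s_\lambda$ also vanishes for $s\le i+1$. We may therefore pass to the quotient $Q$. The same argument applies to $\lambda^+$.

*Step 2: a morphism $\Theta:\mathcal X^+\to\mathcal X\otimes\ell$.*

Consider the $B\times\Sigma_r\times\Sigma_q$-map

$$(V^{\otimes(r+q)})_{\ge a+q}\subset(V^{\otimes r})_{\ge a}\otimes V^{\otimes q}\to Q\otimes V^{\otimes q}.$$

A word survives only if fewer than $a+q$ of its first $r$ letters equal $1$. In that case at least one of its last $q$ letters equals $1$, and it has fewer than $a+2q$ ones in all. So we obtain a map $\theta:Q^+\to Q\otimes F$.

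Define $\Theta$ in $D^+(B)$ as the composite

$$\mathcal X^+\to C(\Sigma_r\times E,\ M^*\otimes Q\otimes F)\simeq\mathcal X\otimes C(E,F)\xrightarrow{1\otimes\psi}\mathcal X\otimes\ell.$$

The first arrow is restriction followed by $f^*\otimes\theta$. The Künneth quasi-isomorphism in the middle is natural in the coefficients, hence $B$-equivariant.

*Step 3: $\Theta$ is bijective on cohomology in degrees $t\le i$.*

All weights of both complexes have the form $\alpha+q\epsilon_1$, where $\alpha$ is a composition of $r$ with $a\le\alpha_1<a+q$. Fix such an $\alpha$ and put $k=\alpha_1$. Choose a word $w$ of weight $\alpha$ whose last $k$ letters are $1$. The stabilizers of $w$ and $w1^q$ are $\Gamma\times\Sigma_k$ and $\Gamma\times\Sigma_{k+q}$, for the same subgroup $\Gamma\le\Sigma_{r-k}$.

The corresponding weight spaces of $Q$ and $Q^+$ are the permutation modules on the orbits of these words. Shapiro's isomorphism is restriction to the stabilizer, followed by taking the coefficient of the word.

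By the description of $H^*(\psi)$, the map $H^t(\Theta)$ restricts to $\Sigma_r$, applies $f^*$, and keeps the words ending in $1^q$. On the chosen weight space it is therefore the natural map

$$H^t(\Gamma\times\Sigma_{k+q},(M^+)^*)\to H^t(\Gamma\times\Sigma_k,M^*).\tag{5.2}$$

A morphism of bounded-below complexes that is bijective on cohomology in degrees $\le i$ induces an isomorphism of the truncations $\tau_{\le i}$. It therefore induces isomorphisms on any right derived functor in degrees $\le i$. By the dual of (5.1), this applies to the map $C(\Sigma_{k+q},(M^+)^*)\to C(\Sigma_k,M^*)$ and the functor $H^*(\Gamma,-)$. So (5.2) is bijective for $t\le i$.

Finally, apply the same principle to $\Theta$ and the functor $H^*_{\lambda^+}$. It gives

$$H^i_{\lambda^+}(\mathcal X^+)\cong H^i_{\lambda^+}(\mathcal X\otimes\ell)=H^i_\lambda(\mathcal X).$$

Step 1 completes the proof. $\square$

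### 5.3. Proof of Theorem C

In each case we verify (5.1).

*Part (1).* Take $M=M^+=K$. We use the known homology of symmetric groups ([Na]; [CLM, I, §§4–5]). The algebra $\bigoplus_kH_*(\Sigma_k,\mathbb F_p)$ is free graded-commutative, and polynomial if $p=2$. Its generators are $x\in H_0(\Sigma_1)$ and certain iterated Dyer–Lashof operations on $x$. A generator obtained by $l\ge1$ operations lies in $H_*(\Sigma_{p^l})$. The first operation produces degree at least $2p-3$, and by the excess condition each further operation multiplies the degree by at least $p$. So such a generator has degree at least $(2p-3)p^{l-1}$.

Stabilization $H_t(\Sigma_k)\to H_t(\Sigma_{k+1})$ is multiplication by $x$. It is injective, and its cokernel is spanned by the monomials not involving $x$. Such monomials exist only if $p\mid k+1$ and $t\ge(2p-3)(k+1)/p$. For $k\ge\lambda_1$ this forces

$$t\ge(2p-3)(\lfloor\lambda_1/p\rfloor+1)>i.$$

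So (5.1) holds.

*Part (3).* An FI-module is a functor $M$ from finite sets and injections to $K$-vector spaces. Put $M_r=M(\{1,\dots,r\})$ and

$$\partial M(I)=\operatorname{coker}\big(M(I)\to M(I\sqcup\{*\})\big).$$

Following [Pu], $M$ is *polynomial of degree $e$ starting at $m$* if two conditions hold. For $0\le l\le e$, the structure maps of $\partial^lM$ are injective on sets of size at least $m-l$. In addition, $\partial^{e+1}M$ vanishes on sets of size at least $m-e-1$.

For such $M$, Putman [Pu, Theorem A′] proves that $H_t(\Sigma_k,M_k)\to H_t(\Sigma_{k+1},M_{k+1})$ is bijective when $k\ge\max(m,2t+2e+2)$.

For a fixed set $J$, the shift $I\mapsto M(J\sqcup I)$ is again polynomial of degree $e$ starting at $m$, because shifting commutes with $\partial$. Apply Putman's theorem $q$ times to the shift with $|J|=r-k$. This gives (5.1) for the structure map $M_r\to M_{r+q}$, whose image is fixed by $\Sigma_q$.

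*Part (2).* Let $\nu$ be a partition of $e$. For $|I|\ge e+\nu_1$, let $X_\nu(I)$ be the Specht module of shape $(|I|-e,\nu)$ on the letters $I$. For smaller sets put $X_\nu(I)=0$. An injection acts on tabloids by relabelling and putting the new letters in the first row. This takes polytabloids to polytabloids, so $X_\nu$ is an FI-module with injective structure maps.

Restrict to sets of size at least $e+\nu_1$. Filter $X_\nu(I\sqcup\{*\})$ by the subspaces supported on tabloids with $*$ in the first $l$ rows, for $l=1,2,\dots$. This is the filtration of the branching theorem [Ja, 9.3], and it is natural in $I$. Its first term is the image of $X_\nu(I)$. Deleting $*$ identifies the other nonzero factors with the modules $X_\kappa(I)$, where $\kappa$ is obtained by removing one box from $\nu$.

By the snake lemma, $\partial$ preserves short exact sequences of modules with injective structure maps. Inductively, on these sets $\partial^lX_\nu$ is filtered by modules $X_\kappa$ with $\kappa\subset\nu$ and $|\kappa|=e-l$. Its structure maps are therefore injective there, and $\partial^{e+1}X_\nu$ vanishes there. Thus $X_\nu$ is polynomial of degree $e$ starting at $2e+\nu_1+1$.

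Now apply part (3) with $\nu=(\mu_2,\mu_3,\dots)$ and $e=r-\mu_1$. $\square$
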